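\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bB{\mathbb{B}}
\def\bR{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathscr{B}}
\def\cC{\mathscr{C}}
\def\cD{\mathscr{D}}
\def\cF{\mathscr{F}}
\def\cG{\mathscr{G}}
\def\cH{\mathscr{H}}
\def\cL{\mathscr{L}}
\def\cM{\mathscr{M}}
\def\ve{\epsilon}
\def\lec{\lesssim}
\def\gec{\gtrsim}
\def\Stop{\mathrm{Stop}}
\def\Top{\mathrm{Top}}
\DeclareMathOperator{\diam}{diam}
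\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of a Traveling Salesman Theorem]{A short proof of the Azzam--Schul Traveling Salesman estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones showed that the length of a planar curve controls a square sum of its $\beta$-numbers. Azzam and Schul found an analogue for lower content regular sets of any dimension $d$, in which length is replaced by Hausdorff measure plus a sum over the cubes where the set is not flat. Their proof compares the areas of a sequence of Reifenberg surfaces supplied by a theorem of David and Toro.

We give a short proof that needs no parametrization and no theory of uniform rectifiability. We stop only when an approximating plane has become nearly vertical. The stopped cubes then have such small projections that a crude covering argument packs them. The proof applies to every closed set, with no lower regularity. We also correct the localization in the original statement: the same ball can be used on both sides of the estimate in codimension one, but in higher codimension the ball on the right must in general be slightly larger.
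\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

The Analyst's Traveling Salesman Theorem of Jones \cite{Jon90} and Okikiolu \cite{Oki92} has as one of its halves the estimate
\[
\diam \Gamma+\sum_{I\cap\Gamma\neq\emptyset}\beta_{\Gamma,\infty}(3I)^{2}\diam(I)\lec_{n}\cH^{1}(\Gamma)
\]
for connected sets $\Gamma\subseteq\bR^{n}$. Here $I$ runs over dyadic cubes, and $\beta_{\Gamma,\infty}(3I)$ is the normalized width of the thinnest tube around $\Gamma\cap 3I$. In higher dimensions the corresponding estimate can fail even for Lipschitz graphs \cite{Fan90}. David and Semmes \cite{DS91} used $L^{p}$ averages instead to characterize uniform rectifiability among Ahlfors regular sets. Azzam and Schul \cite{AS18} went beyond Ahlfors regularity by averaging against the Hausdorff content $\cH^{d}_{\infty}$.

\begin{definition}
Let $E\subseteq\bR^{n}$, let $B$ be a ball or cube, and put $r_{B}=\frac12\diam B$. With $L$ ranging over affine $d$-planes, set
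\[
\beta_{E}^{d,p}(B)=\inf_{L}\left(\frac{1}{r_{B}^{d}}\int_{0}^{1}\cH^{d}_{\infty}\big(\{x\in E\cap B:\dist(x,L)>tr_{B}\}\big)\,t^{p-1}dt\right)^{\frac1p}
\]
and
\[
\vartheta_{E}(B)=\inf_{L}\frac{1}{r_{B}}\max\Big\{\sup_{x\in E\cap B}\dist(x,L),\ \sup_{x\in L\cap B}\dist(x,E)\Big\}.
\]
For $U\subseteq\bR^{n}$, let $\Delta_{E}(U)$ be the family of dyadic cubes $I$ of side $\ell(I)\leq1$ that meet $E\cap U$, and let
\[
\Theta_{E}^{\ve}(U)=\sum\{\diam(I)^{d}:I\in\Delta_{E}(U),\ \vartheta_{E}(3I)\geq\ve\}.
\]
\end{definition}

Write $\bB=B(0,1)$, and let $p(d)=\frac{2d}{d-2}$ if $d>2$ and $p(d)=\infty$ otherwise. A set $E$ is {\it $(c,d)$-lower content regular} in a ball $B$ if $\cH^{d}_{\infty}(E\cap B(x,r))\geq cr^{d}$ whenever $x\in E\cap B$ and $0<r<r_{B}$. The main result of Azzam and Schul, \cite[Theorem I]{AS18}, states that
\begin{equation}\label{e:AS}
1+\sum_{I\in\Delta_{E}(\bB)}\beta_{E}^{d,p}(C_{0}I)^{2}\diam(I)^{d}\lec_{n,p,c,C_{0},\ve}\cH^{d}(E\cap\bB)+\Theta_{E}^{\ve}(\bB)
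\end{equation}
if $E\ni0$ is closed and $(c,d)$-lower content regular in $\bB$, $C_{0}>1$, $1\leq p<p(d)$, and $\ve<\ve_{0}(n,p,c)$. They also prove a converse, by a much shorter argument, which we do not revisit.

Their proof of \eqref{e:AS} applies the parametrization of David and Toro \cite{DT12} twice: first to reduce to Reifenberg flat surfaces, and then to approximate such a surface by a sequence of others whose areas form a telescoping sum. Hyde \cite{Hyd21} carried this scheme to Hilbert space and repaired an error in \cite[Lemma 10.4]{AS18}. Azzam and Villa \cite{AV21} found a second route to estimates of this kind. They approximate $E$ by Ahlfors regular sets and apply the David--Semmes theory \cite{DS91,DS93a} to those. For the related problem of covering a set by a surface, see \cite{Vil19} and \cite{Hyd20}; the latter treats general sets using a different $\beta$-number.

\subsection{Main Results}

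Our purpose is to give a direct proof of the following.

\begin{maintheorem}\label{t:main}
Let $1\leq d<n$, $C_{0}>1$ and $1\leq p<p(d)$. There is $\ve_{0}=\ve_{0}(n)>0$ such that, if $E\subseteq\bR^{n}$ is any closed set containing $0$, $0<\ve<\ve_{0}$ and $\lambda>1$, then
\begin{equation}\label{e:main}
1+\sum_{I\in\Delta_{E}(\bB)}\beta_{E}^{d,p}(C_{0}I)^{2}\diam(I)^{d}\lec_{n,p,C_{0},\lambda}\cH^{d}(E\cap\lambda\bB)+\Theta_{E}^{\ve}(\lambda\bB).
\end{equation}
One may take $\lambda=1$ in each of the following cases:
\begin{enumerate}
\item $E\subseteq\bB$;
\item the sum on the left is restricted to the cubes with $3I\subseteq\bB$;
\item $n=d+1$.
\end{enumerate}
\end{maintheorem}

There are two differences from \eqref{e:AS}. Lower content regularity is not assumed, and the factor $\lambda$ appears. This factor cannot be removed: read literally, \eqref{e:AS} is false whenever $n\geq d+2$ (Example \ref{ex:lambda}). Thus case (3) gives \eqref{e:AS} for all $d$ and $n$ for which it is true. If $E$ is lower content regular in $\lambda\bB$, the factor is needed only in the term $\cH^{d}(E\cap\lambda\bB)$ (Remark \ref{r:lcr}).

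The papers \cite{AV21,Hyd21,Vil19} use the estimate in a form localized to a Christ--David cube. That form needs no enlargement, and we prove it, again for all closed sets, as Theorem \ref{t:cubes}.

Beyond textbook facts, the proof uses only the existence of Christ--David cubes and a case of Dorronsoro's theorem, which is derived from the Sobolev embedding in the Appendix. The ideas it borrows are credited in Section \ref{s:sketch}.

\subsection{Motivation for \texorpdfstring{$\lambda$}{lambda}}

In \cite[Section 10]{AS18} the cubes are built on $E\cap\bB$, so a cube near $\partial\bB$ need not contain all the points of $E$ close to its center. The next example, which is not used later, shows that this affects the statement.

\begin{example}\label{ex:lambda}
Let $n\geq d+2$ and $0<\ve<1$. Let $\gamma\subseteq\bR^{2}$ be a self-similar von Koch arc from $(0,0)$ to $(1,0)$ whose angle is small in terms of $\ve$, and let $\gamma'$ be a closed subarc avoiding its endpoints. Fix a smooth embedding $\varphi:\bR^{d+1}\to\partial\bB$ and put
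\[
K=\varphi(\gamma\times[0,1]^{d-1}),\qquad K'=\varphi(\gamma'\times[\tfrac13,\tfrac23]^{d-1}).
\]
Since $\gamma$ is connected, $K$ is lower content regular with a constant depending only on $n$. Near $\gamma'$ the arc is Reifenberg flat, yet it deviates from every line by a fixed proportion at every scale. At small scales both properties pass to $K$. So, using lower regularity for the second inequality, there are $b,r_{0}>0$ with
\[
\vartheta_{K}(B(x,r))<\ve/10\quad\mbox{and}\quad\beta_{K}^{d,p}(B(x,r))\geq b\qquad\mbox{for }x\in K',\ r<r_{0}.
\]

Given $N$, take a finite $2^{-N}$-dense set $F\subseteq K'$. Take $\tau>0$ much smaller than $2^{-N}$ and than the distances between points of $F$, and with $\tau^{d}\#F\leq1$. Let $D_{0}$ be a closed flat $d$-disc of radius $\frac12$ centered at $0$. For $x\in F$, let $D_{x}$ be one of radius $\tau$ centered at $(1-2\tau)x$. The compact set
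\[
E=D_{0}\cup(1+\tau)K\cup\bigcup_{x\in F}D_{x}
\]
is lower content regular with a constant depending only on $n$, and $\cH^{d}(E\cap\bB)\lec1$.

Suppose $I$ meets $D_{x}$, and let $C$ be a large constant. If $C\tau/\ve\leq\ell(I)\leq r_{0}/C$, then $\vartheta_{E}(3I)<\ve$. If $\ell(I)\leq\tau/C$, then $\vartheta_{E}(3I)=0$ unless $3I$ meets the rim of $D_{x}$. So the cubes of side at most $r_{0}/C$ that meet $D_{x}$ contribute $\lec_{\ve}\tau^{d}$ to $\Theta_{E}^{\ve}(\bB)$. Those meeting $D_{0}$ contribute $\lec1$, and the number of larger cubes is bounded. Hence the right side of \eqref{e:AS} is bounded independently of $N$.

On the other hand, let $2^{-N}\leq2^{-k}\leq r_{0}/C$. Fixed dilates of the cubes of side $2^{-k}$ that meet $\bigcup_{x\in F}D_{x}$ cover $K'$, so there are $\gec2^{kd}$ such cubes. For each of them, $C_{0}I$ contains a ball of radius $\sim2^{-k}$ centered on $(1+\tau)K'$, so $\beta_{E}^{d,p}(C_{0}I)\gec b$. Every such $k$ therefore contributes $\gec b^{2}$ to the left side of \eqref{e:AS}, which tends to infinity with $N$.
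\end{example}

\subsection{Outline of the paper}

Section \ref{s:prelim} collects some elementary lemmas. Section \ref{s:cubes} states Theorem \ref{t:cubes}, the version for Christ--David cubes. Its proof is described in Section \ref{s:sketch} and given in Sections \ref{s:stop}--\ref{s:omega}. Section \ref{s:part1} translates it into Theorem \ref{t:main}, apart from case (3), which is the subject of Section \ref{s:part2}.

\subsection{Constants}

\begin{itemize}
\item $\rho=10^{-4}$ and $c_{0}=1/500$: the parameters of the cubes in Theorem \ref{t:Christ}.
\item $\delta\in(0,1)$: the threshold for steepness. It depends only on $d$ and is fixed after Lemma \ref{l:onestep}.
\item $\eta=c_{0}\rho\delta$: the threshold for flatness.
\item $\ve_{0}=\eta/(9\sqrt{n})$: the constant in Theorem \ref{t:main}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

Throughout, $E\subseteq\bR^{n}$ is closed and nonempty, and balls are open. The content $\cH^{d}_{\infty}(A)$ is the infimum of $\sum(\diam U_{i})^{d}$ over countable covers $\{U_{i}\}$ of $A$, and $\cH^{d}$ is normalized in the same way. The notation $a\lec b$ means $a\leq Cb$, and $a\sim b$ means $a\lec b\lec a$. Implicit constants may depend on $n$ and $p$, and in Sections \ref{s:part1} and \ref{s:part2} also on $C_{0}$.

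\subsection{Cubes and nets}

The following construction goes back to David \cite{Dav88} and Christ \cite{Chr90}. This form follows from \cite[Theorem 2.2]{HK12}.

\begin{theorem}\label{t:Christ}
There are partitions $\cD_{k}$, $k\in\bZ$, of $E$ into Borel sets, with $\cD_{k+1}$ refining $\cD_{k}$, and points $x_{Q}\in Q$, such that the following holds. If $Q\in\cD_{k}$, $\ell(Q)=5\rho^{k}$ and $B_{Q}=B(x_{Q},\ell(Q))$, then
\begin{equation}\label{e:contain}
E\cap c_{0}B_{Q}\subseteq Q\subseteq B_{Q},
\end{equation}
and $|x_{Q}-x_{Q'}|\geq\ell(Q)/5$ for every other $Q'\in\cD_{k}$.
\end{theorem}

We call these sets {\it cubes}, and keep the letter $I$ for dyadic cubes. A cube is understood to carry its generation, and $Q\subseteq R$ means that $Q$ is $R$ or a descendant of $R$. Since centers are separated, a set of diameter $\lec\rho^{k}$ meets boundedly many cubes of $\cD_{k}$.

\begin{lemma}\label{l:net}
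Let $h:\bR^{n}\to[0,\infty)$ be $\frac1{10}$-Lipschitz and positive on a set $X$. There is a countable $Y\subseteq X$, called an {\it $h$-net} for $X$, such that
\begin{enumerate}
\item $|y-y'|\geq\max\{h(y),h(y')\}$ for distinct $y,y'\in Y$;
\item for each $x\in X$ there is $y\in Y$ with $|x-y|<2\min\{h(x),h(y)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Y$ maximal subject to (1). For $x\in X$ there is then $y\in Y$ with $|x-y|<\max\{h(x),h(y)\}\leq\min\{h(x),h(y)\}+\frac1{10}|x-y|$.
\end{proof}

\subsection{Elementary estimates for \texorpdfstring{$\beta_{E}^{d,p}$}{beta}}

\begin{lemma}\label{l:beta}
Let $1\leq p<\infty$.
\begin{enumerate}
\item $\beta_{E}^{d,p}(B)\lec1$. If $B\subseteq B'$ and $r_{B}\sim r_{B'}$, then $\beta_{E}^{d,p}(B)\lec\beta_{E}^{d,p}(B')$.
\item If countably many sets $U_{i}$ cover $E\cap B$, and $L$ is a $d$-plane with $\dist(\cdot,L)\leq m_{i}$ on $U_{i}$, then
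\[
r_{B}^{d+p}\beta_{E}^{d,p}(B)^{p}\leq\sum_{i}(\diam U_{i})^{d}m_{i}^{p}.
\]
\item If $p<2$, then $\beta_{E}^{d,p}(B)\lec\beta_{E}^{d,2}(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a plane $L$, put $H(s)=\cH^{d}_{\infty}(\{x\in E\cap B:\dist(x,L)>s\})$, so that
\[
r_{B}^{d+p}\beta_{E}^{d,p}(B)^{p}=\inf_{L}\int_{0}^{r_{B}}H(s)s^{p-1}ds .
\]
The right side increases with $B$, and $H\leq(2r_{B})^{d}$. This gives (1). For (2), use $H(s)\leq\sum_{m_{i}>s}(\diam U_{i})^{d}$. For (3), rescale so that $r_{B}=1$. If $\int_{0}^{1}H(s)s\,ds<b^{2}$, then splitting at $s=b$ gives $\int_{0}^{1}H(s)s^{p-1}ds\leq2^{d}b^{p}+b^{p-2}b^{2}$.
\end{proof}

By (3), {\it we assume from now on that $2\leq p<p(d)$.} The condition $p<p(d)$ says that
\begin{equation}\label{e:kappa}
\kappa:=2+\frac{2d}{p}-d>0.
\end{equation}

\begin{lemma}\label{l:error}
Let $\cC$ be a family of cubes, or of dyadic cubes, and let $h>0$ on a countable set $Y\subseteq\bR^{n}$. For $Q\in\cC$, let $Y_{Q}\subseteq Y$ consist of points with $h(y)+\dist(y,Q)\lec\ell(Q)$. Then
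\[
\sum_{Q\in\cC}\bigg(\sum_{y\in Y_{Q}}\Big(\frac{h(y)}{\ell(Q)}\Big)^{d+p}\bigg)^{\frac2p}\ell(Q)^{d}\lec\sum_{y\in Y}h(y)^{d}.
\]
\end{lemma}

\begin{proof}
As $2/p\leq1$, the left side is at most $\sum_{y}h(y)^{d}\sum_{Q:\,y\in Y_{Q}}(h(y)/\ell(Q))^{\kappa}$. The inner sum has boundedly many terms in each generation, all with $\ell(Q)\gec h(y)$, so it is $\lec1$.
\end{proof}

\subsection{The theorem of Dorronsoro}

For $g:\bR^{d}\to\bR^{n}$ and a ball $D\subseteq\bR^{d}$, let
\[
\Omega_{g}(D)=\inf_{A}\left(\frac{1}{r_{D}^{d+p}}\int_{D}|g-A|^{p}\right)^{\frac1p},
\]
where $A$ ranges over affine maps $\bR^{d}\to\bR^{n}$. We need the following case of the results of \cite{Dor85}. A proof is in the Appendix.

\begin{theorem}\label{t:dor}
Let $g:\bR^{d}\to\bR^{n}$ be Lipschitz with compact support, and let $a>0$. For $k\in\bZ$, let $\cG_{k}$ be a family of balls of radius $a\rho^{k}$ covering no point more than $N$ times. Then
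\[
\sum_{k}\sum_{D\in\cG_{k}}\Omega_{g}(D)^{2}r_{D}^{d}\lec N\|\nabla g\|_{2}^{2}.
\]
\end{theorem}

\section{The theorem we prove first}\label{s:cubes}

\begin{definition}
A cube $Q$ is {\it flat} if there is a $d$-plane $P_{Q}$ such that
\begin{equation}\label{e:flat}
\sup_{x\in E\cap2B_{Q}}\dist(x,P_{Q})\leq\eta\ell(Q)\quad\mbox{and}\quad\sup_{x\in P_{Q}\cap2B_{Q}}\dist(x,E)\leq\eta\ell(Q).
\end{equation}
We fix one such plane, write $V_{Q}$ for the linear subspace parallel to it, and write $\pi_{Q}$ for the orthogonal projection onto $V_{Q}$. For any cube $R$, let
\[
\Theta(R)=\sum\{\ell(Q)^{d}:Q\subseteq R,\ Q\mbox{ is not flat}\}.
\]
\end{definition}

If $Q$ is flat, the first half of \eqref{e:flat} gives
\begin{equation}\label{e:chord}
|(x-y)-\pi_{Q}(x-y)|\leq2\eta\ell(Q)\qquad\mbox{for }x,y\in E\cap2B_{Q}.
\end{equation}

\begin{theorem}\label{t:cubes}
Let $1\leq d<n$ and $1\leq p<p(d)$, and let $E\subseteq\bR^{n}$ be closed. For every cube $Q_{0}$,
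\[
\ell(Q_{0})^{d}+\sum_{Q\subseteq Q_{0}}\beta_{E}^{d,p}(2B_{Q})^{2}\ell(Q)^{d}\lec_{n,p}\cH^{d}(Q_{0})+\Theta(Q_{0}).
\]
\end{theorem}

\begin{remark}
The versions in \cite{AV21,Hyd21} use $\beta_{E}^{d,p}(C_{0}B_{Q})$ and count the cubes with $\vartheta_{E}(AB_{Q})\geq\ve$, where $C_{0},A>1$ and $\ve$ is small. To obtain them, choose $m$ so that $C_{0}B_{Q}\subseteq2B_{Q'}$ and $2B_{Q}\subseteq AB_{Q'}$ when $Q'$ is the $m$th ancestor of $Q$. Then apply Theorem \ref{t:cubes} to the descendants of $Q_{0}$ that lie $m$ generations down, and use Lemma \ref{l:beta}(1).
\end{remark}

\section{Sketch of the proof of Theorem \ref{t:cubes}}\label{s:sketch}

We divide the cubes into stopping-time regions. The region below a flat cube $R$ ends when we reach a cube that is not flat, or a {\it steep} one, whose plane contains a direction almost orthogonal to $P_{R}$. At the scales of the region, $E$ is close to a Lipschitz graph over $P_{R}$ with a large but fixed constant. By Dorronsoro's theorem, the region contributes $\lec\ell(R)^{d}$ to the sum. This step follows David and Semmes \cite[Chapters 8 and 15]{DS91} and \cite[Section 9]{AS18}, except that any Lipschitz extension from a net will serve as the graph.

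The main task is to sum $\ell(R)^{d}$ over the regions. Azzam and Schul stop when the plane has turned by a small angle $\alpha$. This gains a factor of about $1+\alpha^{2}$ in area, and so small a gain can be detected only with accurate approximating surfaces. Waiting for a steep plane gains a factor $1/\delta$, which can be made larger than any constant lost in a rough covering. The projections of the stopped cubes essentially cover a disc of radius $\sim\ell(R)$, while a steep cube $Q$ covers only $\lec\delta\ell(Q)^{d}$ of it. After summing over $R$, the steep cubes are absorbed into the left side.

Playing a large projection against the small projections of degenerate pieces is a known device for Lipschitz maps and Ahlfors regular sets; see David \cite{Dav88}, Jones \cite{Jon88}, and David and Semmes \cite{DS93b}. A recent instance close to ours is in Hoffman, Hyde and Mourgoglou \cite[Section 4]{HHM26}, who use the small projections of tilted cubes in a corona construction for Ahlfors regular parabolic Reifenberg flat sets. What we add is that absorption makes the device work with no upper or lower bound on density, and that the covering comes from a nearest point argument, with no topology. That argument is modeled on the usual proof of open mapping theorems from Ekeland's principle \cite{Eke74}.

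\section{The stopping-time}\label{s:stop}

Fix a cube $Q_{0}$ and a finite partition $\cL$ of $Q_{0}$ into cubes $Q\subseteq Q_{0}$. Let $\cF$ be the finite family of cubes $Q\subseteq Q_{0}$ that contain a member of $\cL$. The {\it bad} cubes are
\[
\cB=\cL\cup\{Q\in\cF:Q\mbox{ is not flat}\}.
\]
If $Q$ and $R$ are flat, we say $Q$ is {\it steep for $R$} if $|\pi_{R}v|<\delta|v|$ for some $v\in V_{Q}$. For $R\in\cF$ we define two families.
\begin{itemize}
\item If $R\in\cB$, then $S_{R}=\{R\}$, and $\Stop(R)$ consists of the children of $R$ that are in $\cF$.
\item If $R\notin\cB$, then $\Stop(R)$ consists of the maximal cubes $Q\subseteq R$ in $\cF$ that are bad or steep for $R$. They are strict descendants of $R$, and they partition $R$ because $\cL\subseteq\cB$. The region $S_{R}$ consists of their strict ancestors up to and including $R$.
\end{itemize}
Thus, if $R\notin\cB$ and $Q\in S_{R}$, then $Q$ is flat and
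\begin{equation}\label{e:notsteep}
|\pi_{R}v|\geq\delta|v|\qquad\mbox{for all }v\in V_{Q}.
\end{equation}
Let $\Top$ be the smallest family that contains $Q_{0}$ and contains $\Stop(R)$ whenever it contains $R$. As $R$ runs over $\Top$, the regions $S_{R}$ partition $\cF$, and the families $\Stop(R)$ partition $\Top\setminus\{Q_{0}\}$.

\begin{lemma}\label{l:cover}
Let $R\in\cF\setminus\cB$ and $w\in P_{R}\cap\frac{c_{0}}{2}B_{R}$. Then there are $Q\in\Stop(R)$ and $x\in Q$ with $|\pi_{R}(x-w)|\leq\delta\ell(Q)$.
\end{lemma}

\begin{proof}
Let $x$ minimize, over the closed set $E$, the $2$-Lipschitz function
\[
\Phi(z)=|\pi_{R}(z-w)|+\tfrac{\delta}{2}|z-w|.
\]
By \eqref{e:flat}, $\Phi(x)\leq2\eta\ell(R)$, so $|x-w|\leq4c_{0}\rho\ell(R)$. Hence $x\in E\cap c_{0}B_{R}\subseteq R$. Let $Q\in\Stop(R)$ contain $x$, and let $Q'\in S_{R}$ be its parent.

Suppose that $t=|\pi_{R}(x-w)|>\delta\ell(Q)$. By \eqref{e:notsteep}, $\pi_{R}$ maps $V_{Q'}$ onto $V_{R}$, and there is $v\in V_{Q'}$ with
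\[
\pi_{R}v=-\frac{\delta\ell(Q)}{t}\,\pi_{R}(x-w)\quad\mbox{and}\quad|v|\leq\ell(Q).
\]
Then $\Phi(x+v)\leq\Phi(x)-\frac{\delta}{2}\ell(Q)$. If $x'$ is the point of $P_{Q'}$ nearest to $x$, then $x'+v\in P_{Q'}\cap2B_{Q'}$. So the two halves of \eqref{e:flat} give
\[
\dist(x+v,E)\leq2\eta\ell(Q')=2c_{0}\delta\ell(Q).
\]
Thus $\Phi\leq\Phi(x)-(\frac12-4c_{0})\delta\ell(Q)$ at some point of $E$, contrary to the choice of $x$.
\end{proof}

\section{The sum over the top cubes}\label{s:top}

\begin{lemma}\label{l:onestep}
There is $C_{1}=C_{1}(d)\geq1$, independent of $\delta$, such that for $R\in\cF\setminus\cB$,
\[
\ell(R)^{d}\leq C_{1}\sum_{Q\in\Stop(R)\cap\cB}\ell(Q)^{d}+C_{1}\delta\sum_{Q\in\Stop(R)}\ell(Q)^{d}.
\]
\end{lemma}

\begin{proof}
For $Q\in\Stop(R)$, let
\[
N_{Q}=\{z\in V_{R}:\dist(z,\pi_{R}(Q))\leq\delta\ell(Q)\}\subseteq B(\pi_{R}x_{Q},2\ell(Q)).
\]
Since $\dist(x_{R},P_{R})\leq\eta\ell(R)$, the set $P_{R}\cap\frac{c_{0}}{2}B_{R}$ contains a $d$-disc of radius $\frac{c_{0}}{4}\ell(R)$. By Lemma \ref{l:cover}, the sets $N_{Q}$ cover its projection, which is a disc of the same radius. Each $N_{Q}$ has $d$-dimensional volume at most $4^{d}\ell(Q)^{d}$, so it suffices to gain a factor $\delta$ when $Q$ is steep for $R$.

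In that case $\pi_{R}:V_{Q}\to V_{R}$ has a singular value less than $\delta$, and so does its adjoint $\pi_{Q}:V_{R}\to V_{Q}$. Take a unit vector $e\in V_{R}$ with $|\pi_{Q}e|<\delta$. For $x\in Q$, \eqref{e:chord} gives
\[
|e\cdot\pi_{R}(x-x_{Q})|=|e\cdot(x-x_{Q})|\leq|\pi_{Q}e\cdot(x-x_{Q})|+2\eta\ell(Q)\leq2\delta\ell(Q).
\]
So $N_{Q}$ lies in a slab of width $6\delta\ell(Q)$, and its volume is at most $6\cdot4^{d-1}\delta\ell(Q)^{d}$.
\end{proof}

We now fix $\delta=1/(2C_{1})$.

\begin{proposition}\label{p:pack}
We have $\displaystyle\sum_{R\in\Top}\ell(R)^{d}\lec\sum_{Q\in\cB}\ell(Q)^{d}$.
\end{proposition}

\begin{proof}
Sum Lemma \ref{l:onestep} over $R\in\Top\setminus\cB$, and add the terms with $R\in\Top\cap\cB$. The families $\Stop(R)$ are disjoint subsets of $\Top$, so
\[
\sum_{R\in\Top}\ell(R)^{d}\leq(1+C_{1})\sum_{Q\in\cB}\ell(Q)^{d}+\frac12\sum_{Q\in\Top}\ell(Q)^{d}.
\]
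As $\Top$ is finite, the last term can be subtracted from both sides.
\end{proof}

The next lemma is immediate from \eqref{e:contain} if $E$ is lower content regular. It is what allows us to drop that hypothesis.

\begin{lemma}\label{l:lower}
Every cube $Q$ satisfies $\ell(Q)^{d}\lec\cH^{d}(Q)+\Theta(Q)$.
\end{lemma}

\begin{proof}
Let $Q'$ be the child of $Q$ containing $x_{Q}$. Since $2\rho<c_{0}$ and $E$ is closed, $\overline{Q'}$ is a compact subset of $Q$. Given $\tau>0$, we can therefore cover $Q'$ by finitely many nonempty open sets $U_{i}$ with $\diam U_{i}\leq\ell(Q')$ and $\sum(\diam U_{i})^{d}\leq\cH^{d}(Q)+\tau$. Each $U_{i}\cap Q'$ is covered by boundedly many cubes $T\subseteq Q'$ with $\rho\diam U_{i}<\ell(T)\leq\diam U_{i}$. The maximal cubes among all of these form a finite partition $\cL$ of $Q'$. Proposition \ref{p:pack}, applied to $Q'$ and this partition, gives
\[
\ell(Q')^{d}\lec\sum_{T\in\cL}\ell(T)^{d}+\Theta(Q')\lec\cH^{d}(Q)+\tau+\Theta(Q).
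\]
Now let $\tau\to0$.
\end{proof}

\section{From \texorpdfstring{$\beta$}{beta}'s to \texorpdfstring{$\Omega$}{Omega}'s, and the end of the proof of Theorem \ref{t:cubes}}\label{s:omega}

\begin{proposition}\label{p:tree}
For every $R\in\Top$,
\[
\sum_{Q\in S_{R}}\beta_{E}^{d,p}(2B_{Q})^{2}\ell(Q)^{d}\lec\ell(R)^{d}.
\]
\end{proposition}

If $R\in\cB$, this is Lemma \ref{l:beta}(1). So let $R\notin\cB$. Translate so that $x_{R}=0$, write $\pi=\pi_{R}$, and set
\[
h(x)=\frac1{10}\min_{Q\in S_{R}}\big(\ell(Q)+|x-x_{Q}|\big).
\]
This function is positive and $\frac1{10}$-Lipschitz.

\begin{lemma}\label{l:cone}
If $x,y\in E\cap2B_{R}$ and $|x-y|\geq h(x)$, then $|\pi(x-y)|\geq\frac{\delta}{2}|x-y|$.
\end{lemma}

\begin{proof}
Let $r=|x-y|$, and pick $Q'\in S_{R}$ with $\ell(Q')+|x-x_{Q'}|\leq10r$. Let $Q$ be the smallest cube with $Q'\subseteq Q\subseteq R$ and $\ell(Q)\geq11r$, or $Q=R$ if there is none. In both cases $Q\in S_{R}$, $x,y\in2B_{Q}$ and $\ell(Q)\leq11r/\rho$. By \eqref{e:chord}, $x-y=v+u$ with $v\in V_{Q}$ and $|u|\leq22c_{0}\delta r\leq\delta r/4$. Then by \eqref{e:notsteep},
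\[
|\pi(x-y)|\geq\delta|v|-|u|\geq\delta r-2|u|\geq\delta r/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tree}]
Let $Y$ be an $h$-net for $E\cap2B_{R}$. By Lemma \ref{l:cone}, the discs
\[
G_{y}=V_{R}\cap B\big(\pi y,\tfrac{\delta}{4}h(y)\big),\qquad y\in Y,
\]
are disjoint. They lie in $3B_{R}$, so
\begin{equation}\label{e:sumh}
\sum_{y\in Y}h(y)^{d}\lec\ell(R)^{d}.
\end{equation}
Define $g(\pi y)=y$ for $y\in Y$, and $g=0$ on $V_{R}\setminus3B_{R}$. By Lemma \ref{l:cone} and the inclusion $Y\subseteq2B_{R}$, this map is well defined and $\frac2\delta$-Lipschitz. Extend it coordinatewise to $g:V_{R}\to\bR^{n}$ with Lipschitz constant $\lec1$. Then $\|\nabla g\|_{2}^{2}\lec\ell(R)^{d}$.

For $Q\in S_{R}$, put
\[
Y_{Q}=Y\cap3B_{Q}\quad\mbox{and}\quad D_{Q}=V_{R}\cap B(\pi x_{Q},4\ell(Q)).
\]
We have $2B_{Q}\subseteq2B_{R}$, and $h<\ell(Q)/2$ on $3B_{Q}$. So by Lemma \ref{l:net}(2) the balls $B(y,2h(y))$, $y\in Y_{Q}$, cover $E\cap2B_{Q}$, and $G_{y}\subseteq D_{Q}$ for these $y$. Let $A:V_{R}\to\bR^{n}$ be affine, and let $L$ be a $d$-plane containing its image. For all $x\in B(y,2h(y))$ and $z\in G_{y}$,
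\[
\dist(x,L)\leq|x-y|+|g(\pi y)-g(z)|+|g(z)-A(z)|\lec h(y)+|g(z)-A(z)|.
\]
Lemma \ref{l:beta}(2) and the disjointness of the $G_{y}$ now give
\begin{align*}
\ell(Q)^{d+p}\beta_{E}^{d,p}(2B_{Q})^{p}
&\lec\sum_{y\in Y_{Q}}h(y)^{d}\Big(h(y)^{p}+\inf_{G_{y}}|g-A|^{p}\Big)\\
&\lec\sum_{y\in Y_{Q}}h(y)^{d+p}+\int_{D_{Q}}|g-A|^{p}.
\end{align*}
Taking the infimum over $A$, we obtain
\[
\beta_{E}^{d,p}(2B_{Q})^{2}\lec\bigg(\sum_{y\in Y_{Q}}\Big(\frac{h(y)}{\ell(Q)}\Big)^{d+p}\bigg)^{\frac2p}+\Omega_{g}(D_{Q})^{2}.
\]

Multiply by $\ell(Q)^{d}$ and sum over $Q\in S_{R}$. The first terms add up to $\lec\ell(R)^{d}$ by Lemma \ref{l:error} and \eqref{e:sumh}. For the second terms, note that distinct $Q,Q'\in S_{R}$ of the same generation satisfy $|x_{Q}-x_{Q'}|\geq\ell(Q)/5\geq h(x_{Q})$, so $|\pi x_{Q}-\pi x_{Q'}|\geq\delta\ell(Q)/10$ by Lemma \ref{l:cone}. The discs $D_{Q}$ of each generation thus have bounded overlap, and Theorem \ref{t:dor} gives
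\[
\sum_{Q\in S_{R}}\Omega_{g}(D_{Q})^{2}\ell(Q)^{d}\lec\|\nabla g\|_{2}^{2}\lec\ell(R)^{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cubes}]
By Propositions \ref{p:tree} and \ref{p:pack}, for any choice of $\cL$,
\begin{equation}\label{e:finite}
\ell(Q_{0})^{d}+\sum_{Q\in\cF}\beta_{E}^{d,p}(2B_{Q})^{2}\ell(Q)^{d}\lec\sum_{R\in\Top}\ell(R)^{d}\lec\sum_{Q\in\cB}\ell(Q)^{d}.
\end{equation}
Take $\cL=\{Q\in\cD_{k}:Q\subseteq Q_{0}\}$ with $k$ large. By Lemma \ref{l:lower},
\[
\sum_{Q\in\cB}\ell(Q)^{d}\lec\Theta(Q_{0})+\sum_{Q\in\cL}\big(\cH^{d}(Q)+\Theta(Q)\big)\leq\cH^{d}(Q_{0})+2\Theta(Q_{0}).
\]
Letting $k\to\infty$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{t:main} - part 1}\label{s:part1}

Here we prove all of Theorem \ref{t:main} except case (3). Let $\lambda\geq1$ and $U=\lambda\bB$.

Suppose $Q$ is a cube with $\ell(Q)\leq\frac16$ containing a point $x\in U$. Let $I\ni x$ be the dyadic cube with $3\ell(Q)\leq\ell(I)<6\ell(Q)$. Then $I\in\Delta_{E}(U)$, $2B_{Q}\subseteq3I$ and $\ve_{0}r_{3I}\leq\eta\ell(Q)$. So $Q$ is flat if $\vartheta_{E}(3I)<\ve$. Each $I$ arises from boundedly many $Q$, and hence
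\begin{equation}\label{e:thetas}
\sum\{\ell(Q)^{d}:Q\mbox{ is not flat},\ \ell(Q)\leq\tfrac16,\ Q\cap U\neq\emptyset\}\lec\Theta_{E}^{\ve}(U).
\end{equation}
Let $\cM$ be the family of maximal cubes among those with $Q\subseteq U$ and $\ell(Q)\leq\frac16$. It partitions $E\cap U$, so Theorem \ref{t:cubes} and \eqref{e:thetas} give
\begin{equation}\label{e:whitney}
\sum_{Q_{0}\in\cM}\Big(\ell(Q_{0})^{d}+\sum_{Q\subseteq Q_{0}}\beta_{E}^{d,p}(2B_{Q})^{2}\ell(Q)^{d}\Big)\lec\cH^{d}(E\cap U)+\Theta_{E}^{\ve}(U).
\end{equation}
The member of $\cM$ containing $0$ has side $5\rho$, so the left side is $\gec1$.

Now let $I\in\Delta_{E}(\bB)$ satisfy $3I\subseteq U$. Pick $x\in E\cap I\cap\bB$, and let $Q_{0}\in\cM$ contain $x$. Any cube containing $x$ of side at most $\ell(I)/6$ lies in $3I$, so $\ell(Q_{0})\gec\ell(I)$. We apply Lemma \ref{l:beta}(1) in two cases.
\begin{itemize}
\item If $\ell(Q_{0})<C_{0}\diam I$, then $\beta_{E}^{d,p}(C_{0}I)^{2}\diam(I)^{d}\lec\ell(Q_{0})^{d}$.
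\item Otherwise, let $Q\subseteq Q_{0}$ be the smallest cube containing $x$ with $\ell(Q)\geq C_{0}\diam I$. Then $C_{0}I\subseteq2B_{Q}$, and
\[
\beta_{E}^{d,p}(C_{0}I)^{2}\diam(I)^{d}\lec\beta_{E}^{d,p}(2B_{Q})^{2}\ell(Q)^{d}.
\]
\end{itemize}
In both cases the cube used meets $I$ and has size comparable to that of $I$. So each term on the left of \eqref{e:whitney} is used boundedly often, and
\[
1+\sum_{I\in\Delta_{E}(\bB),\ 3I\subseteq U}\beta_{E}^{d,p}(C_{0}I)^{2}\diam(I)^{d}\lec\cH^{d}(E\cap U)+\Theta_{E}^{\ve}(U).
\]
For $\lambda=1$ this is case (2). For $\lambda>1$, the omitted cubes have $\ell(I)\gec\lambda-1$ and contribute $\lec_{\lambda}1$ in total, which proves \eqref{e:main}. If $E\subseteq\bB$, the right side of \eqref{e:main} is the same for $\lambda=1$ as for $\lambda=2$, and case (1) follows. \qed

\begin{remark}\label{r:lcr}
If $\lambda>1$ and $E$ is $(c,d)$-lower content regular in $\lambda\bB$, then \eqref{e:main} holds with $\Theta_{E}^{\ve}(\bB)$ in place of $\Theta_{E}^{\ve}(\lambda\bB)$ and a constant depending also on $c$. Indeed, for $Q_{0}\in\cM$, use \eqref{e:finite} with $\cL$ the maximal cubes in $Q_{0}$ that miss $\bB$ or belong to $\cD_{k}$. Then $\sum_{Q\in\cL}\ell(Q)^{d}\lec_{c}\cH^{d}(Q_{0})$, and the other bad cubes are controlled by \eqref{e:thetas} for the ball $\bB$. As $k\to\infty$, $\cF$ takes in all cubes of $Q_{0}$ that meet $\bB$, and only these were used above.
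\end{remark}

\section{Proof of Theorem \ref{t:main} - part 2}\label{s:part2}

Let $n=d+1$ and $\bS=\partial\bB$. Let $\cC$ be the family of $I\in\Delta_{E}(\bB)$ for which $3I$ meets $\bS$. In view of case (2), case (3) follows from the estimate
\begin{equation}\label{e:boundary}
\sum_{I\in\cC}\beta_{E}^{d,p}(C_{0}I)^{2}\ell(I)^{d}\lec1+\Theta_{E}^{\ve}(\bB).
\end{equation}
We argue as in Section \ref{s:omega}, with the sphere, which is now $d$-dimensional, in place of the Lipschitz graph. Put
\[
h(x)=\tfrac1{10}\max\{\dist(x,\bS),\ \dist(x,E\cap\bB)\},
\]
and let $Y$ be an $h$-net for $\{x\in E:0<h(x)<10^{-3}\}$.

\begin{lemma}\label{l:sphere}
We have $\sum_{y\in Y}h(y)^{d}\lec1+\Theta_{E}^{\ve}(\bB)$.
\end{lemma}

\begin{proof}
Let $y\in Y$ and $t=10h(y)$. Choose a dyadic cube $I_{y}$ meeting $E\cap\bB\cap B(y,2t)$ with $6t\leq\ell(I_{y})<12t$. Then $I_{y}\in\Delta_{E}(\bB)$ and $B(y,4t)\subseteq3I_{y}$. By Lemma \ref{l:net}(1), each dyadic cube is chosen boundedly often. So the points with $\vartheta_{E}(3I_{y})\geq\ve$ contribute $\lec\Theta_{E}^{\ve}(\bB)$.

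For any other $y$ there is a unit vector $\nu$ such that
\begin{equation}\label{e:nu}
|\nu\cdot(x-y)|\leq2\ve r_{3I_{y}}\leq t/10\qquad\mbox{for }x\in E\cap B(y,4t).
\end{equation}
We claim that some $w\in\bS\cap B(y,3t)$ has $\dist(w,E\cap\bB)\geq t/4$. Let $y'\in\bS$ be nearest to $y$. If $|y-y'|\leq t/2$, then $\dist(y,E\cap\bB)=t$, and $w=y'$ will do. Otherwise $t/2<|y-y'|\leq t$. Split $\nu=\nu_{1}+\nu_{2}$ into its parts normal and tangent to $\bS$ at $y'$. As $y-y'$ is normal, there is a point $w'$ of the tangent plane with $|w'-y'|\leq t$ and
\[
|\nu\cdot(w'-y)|=|\nu_{1}||y-y'|+|\nu_{2}|t\geq t/2.
\]
The point $w\in\bS$ nearest to $w'$ has $|w-w'|\leq t^{2}\leq t/100$, and \eqref{e:nu} gives the claim.

On the cap $W_{y}=\bS\cap B(w,t/8)$ we thus have $h\sim h(y)$. If $z\in W_{y}$, then $|y-z|\lec h(z)\sim h(y)$, so by Lemma \ref{l:net}(1) the caps have bounded overlap. These points $y$ therefore contribute $\lec\sum\cH^{d}(W_{y})\lec\cH^{d}(\bS)\lec1$.
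\end{proof}

There are $\lec2^{kd}$ cubes of side $2^{-k}$ in $\cC$, and $h\lec\ell(I)$ on $C_{0}I$ for $I\in\cC$. After discarding boundedly many cubes, we may assume $h<10^{-3}$ on each $C_{0}I$. If $L$ is the tangent plane to $\bS$ at a point of $3I$, then
\[
\dist(x,L)\lec h(x)+\ell(I)^{2}\qquad\mbox{for }x\in C_{0}I.
\]
Cover $E\cap C_{0}I$ by the set $U_{*}=\{x\in C_{0}I:h(x)\leq\ell(I)^{2}\}$ together with the sets $U_{y}=(C_{0}I\cap B(y,2h(y)))\setminus U_{*}$, $y\in Y$. Let $Y_{I}$ be the set of $y$ with $U_{y}\neq\emptyset$. Since $h\sim h(y)$ on $U_{y}$, these points satisfy $h(y)+\dist(y,I)\lec\ell(I)$, and Lemma \ref{l:beta}(2) gives
\[
\beta_{E}^{d,p}(C_{0}I)^{p}\lec\ell(I)^{p}+\sum_{y\in Y_{I}}\Big(\frac{h(y)}{\ell(I)}\Big)^{d+p}.
\]
As $\sum_{I\in\cC}\ell(I)^{d+2}\lec1$, Lemmas \ref{l:error} and \ref{l:sphere} yield \eqref{e:boundary}. Theorem \ref{t:main} is proved. \qed

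\section{Appendix}

\begin{proof}[Proof of Theorem \ref{t:dor}]
This is the familiar Fourier argument for $p=2$, combined with the Sobolev embedding. By \eqref{e:kappa} we can choose $s$ with $\frac d2-\frac dp<s<\min\{1,\frac d2\}$. On a unit ball $D\subseteq\bR^{d}$, the embedding $H^{s}(D)\subseteq L^{p}(D)$ (see \cite[Theorem 6.7]{DPV12}) reads
\[
\|u\|_{L^{p}(D)}^{2}\lec\int_{D}|u|^{2}+\int_{D}\int_{D}\frac{|u(x)-u(y)|^{2}}{|x-y|^{d+2s}}\,dx\,dy .
\]
The embedding $H^{1}(D)\subseteq L^{p}(D)$ and two uses of Poincar\'e's inequality give
\[
\inf_{A}\|v-A\|_{L^{p}(D)}^{2}\lec\int_{D}|\nabla^{2}v|^{2}.
\]
Write $g=u+v$, where $\widehat{v}$ is the restriction of $\widehat{g}$ to $\{|\xi|\leq1\}$. Summing the two inequalities over a family of unit balls with overlap at most $N$, and using Plancherel's theorem, we get
\[
\sum_{D}\Omega_{g}(D)^{2}\lec N\int\min\{|\xi|^{4},|\xi|^{2s}\}\,|\widehat{g}(\xi)|^{2}d\xi.
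\]
Applied to $x\mapsto g(rx)/r$ with $r=a\rho^{k}$, this becomes
\[
\sum_{D\in\cG_{k}}\Omega_{g}(D)^{2}r^{d}\lec N\int\min\{(r|\xi|)^{2},(r|\xi|)^{2s-2}\}\,|\xi|^{2}|\widehat{g}(\xi)|^{2}d\xi.
\]
Since $s<1$, the sum over $k$ of the minimum is bounded uniformly in $\xi$. One more use of Plancherel's theorem finishes the proof.
\end{proof}

\end{document}
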